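# A short proof of mesh-uniform stability for the inverse potential problem for the semi-discrete wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudouin, Ervedoza and Osses proved Lipschitz stability, uniformly in the mesh size, for recovering a potential in the finite-difference wave equation on a square. Their proof rests on a discrete hyperbolic Carleman estimate. We replace that estimate by one multiplier identity, used with a fixed Gaussian weight. This proves the full theorem, for boundary and internal observation, in every dimension. We also give self-contained proofs of their logarithmic stability theorem, with the exponent improved from $1/(1+\alpha)$ to $1$, and of their convergence theorem.

## 1. Results

### Notation

Let $\Omega=(0,1)^d$, $1/h\in\{2,3,\dots\}$ and $\Omega_h=\Omega\cap h\mathbb Z^d$. Let $\Gamma_+$ and $\Gamma_-$ be the unions of the open faces $\{x_k=1\}$ and $\{x_k=0\}$, respectively. For $0<\delta<1$ put $\omega_\delta=\{x\in\Omega:\max_k x_k>1-\delta\}$.

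Grid functions are real, and we use the following notation.

- $\langle u,v\rangle=h^d\sum_{\Omega_h}uv$ and $\|u\|^2=\langle u,u\rangle$.
- $\Delta_h=\sum_k\Delta_k$, where $\Delta_k$ is the centred second difference quotient in $x_k$.
- $\|\nabla_hu\|^2$ is $h^d$ times the sum of the squared difference quotients over the grid edges meeting $\Omega$.
- $\|u\|_{H^1_h(\omega)}^2$ is the part of $\|u\|^2+\|\nabla_hu\|^2$ coming from nodes in $\omega$ and edges meeting $\omega$.
- At a node of an open face, $\partial_\nu u(x)=(u(x)-u(x-h\nu))/h$. We put $|\partial_\nu u|_\Gamma^2=h^{d-1}\sum_{x\in\Gamma}|\partial_\nu u(x)|^2$.

Primes denote time derivatives. For fixed data, $y_h[q]$ is the solution of
$$y''-\Delta_hy+qy=f\ \text{ in }(0,T)\times\Omega_h,\qquad y=f_\partial\ \text{ on the boundary},\qquad (y,y')(0)=(y^0,y^1).$$
Given two potentials $q^a,q^b$, put
$$z=\partial_t\big(y_h[q^a]-y_h[q^b]\big).$$

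### The main theorem

**Theorem 1.** *Let $T>\sqrt d$, and assume*
$$|q^a|,|q^b|\le m,\qquad |y^0|\ge\alpha_0>0,\qquad \|y_h[q^a]\|_{H^1(0,T;L^\infty(\Omega_h))}\le K.\tag{1.1}$$
*Then, for every $h$,*
$$\|q^a-q^b\|^2\le C\int_0^T\Big(|\partial_\nu z|_{\Gamma_+}^2+h^2\|\nabla_hz'\|^2\Big)dt,\tag{1.2}$$
$$\|q^a-q^b\|^2\le C\int_0^T\Big(\|z\|_{H_h^1(\omega_\delta)}^2+h^2\|\nabla_hz'\|^2\Big)dt.\tag{1.3}$$
*The constant depends only on $d,T,m,K,\alpha_0$, and in (1.3) also on $\delta$.*

For $d=2$ this contains both assertions of [BEO, Theorem 1.4], with the same hypotheses, time threshold and penalization term. The internal estimate of [BEO] also observes $z'$ on $\omega_\delta$, which (1.3) does not need.

### The two companion theorems

**Theorem 2.** *Let $d=2$ and let $\Gamma_0\subset\{1\}\times(0,1)$ be nonempty and relatively open. Assume (1.1), and assume that $q^a=q^b$ and $|q^a|\le m_0\le m$ on $\omega_\delta$. With $q^a-q^b$ set to zero on the boundary, assume also*
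$$\|\nabla_h(q^a-q^b)\|+\|y^0\|_{H^1_h(\Omega)}+\|y_h[q^a]\|_{W^{2,1}(0,T;L^2(\Omega_h))}\le K.\tag{1.4}$$
*There are $T_0=T_0(\Gamma_0,\delta,m_0)$ and $C=C(\Gamma_0,\delta,m_0,m,K,\alpha_0)$ such that, for $T\ge T_0$ and every $h$,*
$$\|q^a-q^b\|\le Ch+\frac{C}{\log(2+1/\varepsilon)},\qquad \varepsilon^2=\int_0^T|\partial_\nu z|^2_{\Gamma_0}\,dt .$$
*The last term is read as $0$ if $\varepsilon=0$.*

This implies [BEO, Theorem 1.5], where both terms carry the exponent $1/(1+\alpha)$, $\alpha>0$, and a penalization term is added. That paper uses the $L^2(\Gamma_0)$ norm of the interpolated flux. For small $h$ this controls our grid norm on any interval compactly contained in $\Gamma_0$, to which Theorem 2 can be applied.

For the last theorem, $I_h$ is bilinear interpolation and $I_h^0$ is piecewise constant extension from $\Omega_h$. The operator $r_h$ averages over the squares of side $h$ centred at the nodes.

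**Theorem 3** ([BEO, Theorem 1.6]). *Let $d=2$ and $q\in H^1\cap L^\infty(\Omega)$. Let $y[q]$ solve the continuous wave equation with data $y^0\in H^1$, $y^1\in L^2$, $f\in L^1(0,T;L^2)$ and $f_\partial\in H^1((0,T)\times\partial\Omega)$, where $y^0|_{\partial\Omega}=f_\partial(0)$. Assume $|y^0|\ge\alpha_0>0$ and*
$$y[q]\in \mathcal Y:=H^2(0,T;H^1(\Omega))\cap H^1(0,T;H^2(\Omega)).$$
*Consider either of the following settings.*

1. *$\Gamma_0\supset\Gamma_+$ and $T>\sqrt2$. A sequence $(q_h)$ of grid potentials is admissible if it is uniformly bounded.*
2. *$\Gamma_0$ is as in Theorem 2 and $T\ge T_0(\Gamma_0,\delta,\|q\|_\infty)$. Admissibility also requires $q_h=r_hq$ on $\omega_\delta$, and a uniform $H^1_h$ bound when $q_h$ is extended to the boundary by averages of $q|_{\partial\Omega}$ over segments of length $h$.*

*There are discrete data, built only from the continuous data and $q|_{\partial\Omega}$, with these properties. The sequence $q_h=r_hq$ is admissible and satisfies*
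$$\partial_\nu I_hy_h[q_h]\to\partial_\nu y[q]\ \text{ in }H^1(0,T;L^2(\Gamma_0)),\qquad h\nabla I_hy_h[q_h]''\to0\ \text{ in }L^2((0,T)\times\Omega).\tag{1.5}$$
*Every admissible sequence satisfying (1.5) has $I_h^0q_h\to q$ in $L^2(\Omega)$.*

### Earlier work

In the continuous problem, uniqueness is due to Bukhgeim and Klibanov [BK]. For Lipschitz stability see Imanuvilov and Yamamoto [IY]. Huang, Imanuvilov and Yamamoto [HIY] simplified its deduction from a Carleman estimate by removing the time cut-off.

The discrete Lipschitz theorem is due to Baudouin and Ervedoza [BE] for $d=1$ and to [BEO] for $d=2$. I know of no simpler proof since. The proof in [BEO] establishes a Carleman estimate with weight $\exp(\tau e^{\mu\psi})$, uniformly for $\tau_0\le\tau\le c/h$. This requires uniform expansions of the conjugated operator, nine cross products, mixed-direction summation formulas, and a further estimate at $t=0$. The logarithmic theorem also uses a variant of the elliptic Carleman estimate of [BHL], with modifications that are only outlined.

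Lü and Wang [LW] recently obtained discrete elliptic Carleman estimates by transfer from continuous ones. Their range $\tau\le ch^{-4/5}$ is smaller than the one our proof of Theorem 2 needs.

### What is new

The main contribution is the proof of Theorem 1. It is entirely contained in Section 2 and rests on three observations.

1. **The large parameter can be fixed before $h$.** The energy estimate then makes every conjugation error negligible as $h\to0$. No estimate uniform in $\tau h$ is needed.
2. **The weight $\exp\frac\tau2(|x-x_0|^2-(t-t_0)^2)$ suffices.** Different space directions do not interact, and the interior terms of first order cancel. There is no second parameter.
3. **The choice $t_0=\tau^{-1/2}$ produces the unknown as a boundary term** of the same identity, with a large coefficient. No separate estimate at $t=0$ is needed.

The hyperbolic Carleman estimates of [BEO] are thus bypassed, and we do not reprove them. The endpoint exponent in Theorem 2 also appears to be new for the discrete problem.

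Several ingredients are borrowed. Quadratic weights and the dilation multiplier are classical. Lemma 1 is a form of the discrete multiplier identity of [IZ, Z]. We treat $t=T$ as in [HIY], and pass from boundary to internal observation as in [L]. Later sections credit their sources in place. No Carleman or observability estimate is quoted anywhere.

## 2. Proof of Theorem 1

For $u$ vanishing on the boundary, we use the elementary facts
$$\|\nabla_hu\|^2=-\langle\Delta_hu,u\rangle,\qquad \|u\|\le\|\nabla_hu\|,\qquad h\|\Delta_hu\|\le C\|\nabla_hu\|,\qquad \sum_k\|\Delta_ku\|^2\le\|\Delta_hu\|^2 .$$
The last holds because the $-\Delta_k$ are commuting positive matrices. Constants $C$ are independent of $h$ and $\tau$. Constants $C_\tau$ are independent of $h$.

Put $q=q^b$, $g=(q^b-q^a)y^0$ and $F=(q^b-q^a)y_h[q^a]'$. Then $z$ vanishes on the boundary, and
$$z''-\Delta_hz+qz=F,\qquad z(0)=0,\qquad z'(0)=g,\qquad |F(t,x)|\le\kappa(t)|g(x)|,\tag{2.1}$$
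with $\|\kappa\|_{L^2(0,T)}\le K/\alpha_0$. It suffices to bound $\|g\|$. Multiplying by $z'$ and applying Gronwall's lemma gives
$$\|z'(t)\|+\|\nabla_hz(t)\|\le C\|g\|\qquad(0\le t\le T).\tag{2.2}$$

### Step 1. Summation by parts

For $a\ge0$ let $\xi=x+(a,\dots,a)$. Define
$$B=\sum_kB_k,\qquad B_ku(x)=\frac{(\xi_k+\frac h2)\,u(x+he_k)-(\xi_k-\frac h2)\,u(x-he_k)}{h}.$$
This discretizes $2\xi\cdot\nabla+d$. Each $B_k$ is antisymmetric on functions vanishing on the boundary.

**Lemma 1.** *If $u$ vanishes on the boundary, then $\|Bu\|\le C\|\nabla_hu\|$ and*
$$-\langle\Delta_hu,Bu\rangle=2\|\nabla_hu\|^2-\frac{h^2}2\sum_k\|\Delta_ku\|^2-(1+a)|\partial_\nu u|^2_{\Gamma_+}+a|\partial_\nu u|^2_{\Gamma_-},\tag{2.3}$$
$$-\langle|\xi|^2u,Bu\rangle=2\langle|\xi|^2u,u\rangle+O\big(h\|\nabla_hu\|^2\big).\tag{2.4}$$

*Proof.* For $l\ne k$, the symmetric matrix $\Delta_l$ commutes with the antisymmetric matrix $B_k$, so $\langle\Delta_lu,B_ku\rangle=0$. We may therefore work on one grid line in direction $k$.

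Let $p_\pm$ be the forward and backward difference quotients of $u$, and let $\xi_\pm=\xi_k\pm h/2$. Then
$$h\Delta_ku=p_+-p_-,\qquad B_ku=\xi_+p_++\xi_-p_-+u.$$
This gives the bound on $B$, and also the pointwise identity
$$-h\,\Delta_ku\,(B_ku-u)=\xi_-p_-^2-\xi_+p_+^2+\frac h2(p_+^2+p_-^2)-\frac{h^3}2(\Delta_ku)^2 .$$
Summed over the interior nodes of the line, the right side equals
$$a\,p_{\rm first}^2-(1+a)\,p_{\rm last}^2+h\sum_{\rm edges}p^2-\frac{h^3}2\sum(\Delta_ku)^2.$$
Add $-h\sum u\,\Delta_ku=h\sum_{\rm edges}p^2$ and sum over all lines to get (2.3).

Across an edge, $|\xi|^2$ increases by $2h\xi_+$. Hence, on the same line,
$$-h\sum|\xi|^2u\,B_ku=2h\sum\xi_+^2\,u\,(u+hp_+),$$
which gives (2.4). ∎

### Step 2. Conjugation

Fix $a>0$ with $\sqrt d\,(1+a)+a\le T$. For $\tau\ge\max(1,m,a^{-2})$ put
$$\sigma=t-\tau^{-1/2},\qquad \rho=|\xi|^2-\sigma^2,\qquad v=e^{\tau\rho/2}z .$$
Then $\rho(T,\cdot)\le0$ on $\overline\Omega$. By (2.2), $\|\nabla_hv\|\le C_\tau\|g\|$.

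We have $e^{\tau\rho/2}z''=(\partial_t+\tau\sigma)^2v$ and
$$e^{\tau\rho/2}\Delta_kz=h^{-2}\big(e^{-\tau h\xi_+}v(x+he_k)-2v(x)+e^{\tau h\xi_-}v(x-he_k)\big).$$
Expanding the exponentials to second order gives
$$e^{\tau\rho/2}\Delta_hz=\Delta_hv-\tau Bv+\tau^2|\xi|^2v+r,\qquad \|r\|\le C_\tau h\|\nabla_hv\|\le C_\tau h\|g\|.\tag{2.5}$$
Define
$$Sv=v''-\Delta_hv-\tau^2\rho v,\qquad Mv=2\sigma v'+Bv-v.$$
Equation (2.1) becomes $Sv+\tau Mv=e^{\tau\rho/2}F-(q+2\tau)v+r$. Therefore
$$4\tau\langle Sv,Mv\rangle\le\|Sv+\tau Mv\|^2\le3\|e^{\tau\rho/2}F\|^2+27\tau^2\|v\|^2+C_\tau h^2\|g\|^2.\tag{2.6}$$

### Step 3. The multiplier identity

The product rule, the antisymmetry of $B$, and (2.4) give
$$\begin{aligned}
\langle v'',Mv\rangle&=\big(\sigma\|v'\|^2+\langle v',Bv-v\rangle\big)',\\
-\langle\Delta_hv,Mv\rangle&=\big(\sigma\|\nabla_hv\|^2\big)'-2\|\nabla_hv\|^2-\langle\Delta_hv,Bv\rangle,\\
-\langle\rho v,Mv\rangle&=-\big(\sigma\langle\rho v,v\rangle\big)'+4\langle\rho v,v\rangle+O\big(h\|\nabla_hv\|^2\big).
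\end{aligned}$$
In the second line, (2.3) cancels the term $-2\|\nabla_hv\|^2$. Moreover $|\partial_\nu v|_{\Gamma_+}\le C_\tau|\partial_\nu z|_{\Gamma_+}$, and (2.5) gives $\|\Delta_hv\|\le C_\tau(\|\Delta_hz\|+\|g\|)$. Hence
$$\int_0^T\langle Sv,Mv\rangle\,dt\ge E(T)-E(0)+4\tau^2\int_0^T\langle\rho v,v\rangle\,dt-C_\tau\mathcal R,$$
where
$$E=\sigma\big(\|v'\|^2+\|\nabla_hv\|^2-\tau^2\langle\rho v,v\rangle\big)+\langle v',Bv-v\rangle,$$
$$\mathcal R=\int_0^T\big(|\partial_\nu z|_{\Gamma_+}^2+h^2\|\Delta_hz\|^2\big)dt+h\|g\|^2.$$
Combining this with (2.6),
$$-4\tau E(0)\le3\int_0^T\|e^{\tau\rho/2}F\|^2dt+\tau^2\int_0^T\langle(27-16\tau\rho)v,v\rangle\,dt-4\tau E(T)+C_\tau\mathcal R.\tag{2.7}$$

### Step 4. Fixing $\tau$

Let $\mathcal I=\|e^{\tau|\xi|^2/2}g\|^2$, so that $\|g\|^2\le e^{-\tau a^2}\mathcal I$. We estimate the terms of (2.7) in order.

- Since $v(0)=0$ and $\sigma(0)=-\tau^{-1/2}$, the left side equals $4e^{-1}\tau^{1/2}\mathcal I$.
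- Since $\rho\le|\xi|^2$ and $|F|\le\kappa|g|$, the source term is at most $C\mathcal I$.
- Wherever $27-16\tau\rho>0$, we have $v^2\le e^2z^2$. By (2.2), the second term on the right is at most $C\tau^3\|g\|^2$.
- At $t=T$ the weight is at most $1$ on $\overline\Omega$, and its first derivatives are bounded by $C\tau$. By (2.2), $\tau|E(T)|\le C\tau^3\|g\|^2$.

Thus
$$\tau^{1/2}\mathcal I\le C\big(1+\tau^3e^{-\tau a^2}\big)\mathcal I+C_\tau\mathcal R.$$
Fix $\tau$ large, independently of $h$. We obtain $\|g\|^2\le C\mathcal R$.

### Step 5. Boundary observation

Pair (2.1) with $h^2\Delta_hz$ and integrate by parts in time:
$$h^2\!\int_0^T\!\|\Delta_hz\|^2dt=h^2\!\int_0^T\!\|\nabla_hz'\|^2dt+h^2\langle z'(T),\Delta_hz(T)\rangle+h^2\!\int_0^T\!\langle qz-F,\Delta_hz\rangle\,dt.$$
Since $h\|\Delta_hz\|\le C\|g\|$, the last two terms are at most $Ch\|g\|^2$. So
$$\|g\|^2\le C\int_0^T\big(|\partial_\nu z|_{\Gamma_+}^2+h^2\|\nabla_hz'\|^2\big)dt+Ch\|g\|^2 .\tag{2.8}$$
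For $h$ below some $h_0>0$, the last term is absorbed.

For $h\ge h_0$, with any fixed $h_0>0$, the penalization term alone suffices. Indeed, (2.1) and (2.2) then give $\int_0^T\|z''\|^2dt\le C\|g\|^2$, so $\|z'(t)-g\|\le C\sqrt t\,\|g\|$. Hence $\|\nabla_hz'\|\ge\|z'\|\ge\|g\|/2$ on a fixed time interval. This proves (1.2).

### Step 6. Internal observation

By the preceding paragraph, we may assume that $h$ is small, and in particular that $h<\delta/4$. Fix $T'\in(\sqrt d,T)$. Choose smooth functions $\theta(t)$ and $\chi(x)$, with values in $[0,1]$, such that:

- $\theta=1$ on $[0,T']$ and $\theta(T)=0$;
- $\chi=1$ on $\omega_{\delta/4}$ and $\chi=0$ on $\Omega\setminus\omega_{\delta/2}$.

Let $u=\theta\chi z$. By (2.1), (2.2) and the product rule, $\|\nabla_hu\|\le C\|g\|$ and $\int_0^T\|u''-\Delta_hu\|^2dt\le C\|g\|^2$.

Now take $a=0$ in the definition of $B$. Since $u(0)=u(T)=0$, antisymmetry gives $\int_0^T\langle u'',Bu\rangle\,dt=0$. By (2.3),
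$$\int_0^{T'}|\partial_\nu z|^2_{\Gamma_+}dt\le\int_0^T\big(2\|\nabla_hu\|^2+\langle\Delta_hu-u'',Bu\rangle\big)dt\le C\|g\|\Big(\int_0^T\|\nabla_h(\chi z)\|^2dt\Big)^{1/2}.$$
Insert this in (2.8), written on $(0,T')$, and use Young's inequality:
$$\|g\|^2\le C\int_0^T\big(\|\nabla_h(\chi z)\|^2+h^2\|\nabla_hz'\|^2\big)dt.\tag{2.9}$$
Since $\|\nabla_h(\chi z)\|\le C\|z\|_{H^1_h(\omega_\delta)}$, this gives (1.3). Theorem 1 is proved. ∎

## 3. Propagation of smallness on the lattice

This section is needed only for Theorem 2. Estimates of this kind are known [BHL, FRRS], and the commutator formula below appears in [FRRS]. A very convex weight lets us use crude constants, which keeps the proof short.

We work on $h\mathbb Z^3$, write $\int$ for $h^3\sum$, and put $\|G\|_U^2=\int_UG^2$. The letters $\mathbf e,\mathbf f$ range over the six vectors $\pm e_k$. Define
$$\partial_{\mathbf e}u=\frac{u(\cdot+h\mathbf e)-u}{h},\qquad L=\frac1h\sum_{\mathbf e}\partial_{\mathbf e},\qquad |\nabla_hu|^2=\frac12\sum_{\mathbf e}(\partial_{\mathbf e}u)^2,\qquad Du=\frac12\sum_{\mathbf e}\mathbf e\,\partial_{\mathbf e}u.$$
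Thus $L$ is the lattice Laplacian and $|Du|\le|\nabla_hu|$. Let $[u]_U^2=\int_U(u^2+|\nabla_hu|^2)$.

**Lemma 2.** *Let $\psi(X)=|X|^{-7}$, and let $u$ be supported in a fixed compact subset of $\mathbb R^3\setminus\{0\}$. If $\tau>0$ and $\tau^{-1}+\tau h$ is small enough, then*
$$\int e^{2\tau\psi}\big(\tau^3u^2+\tau|\nabla_hu|^2\big)\le C\int e^{2\tau\psi}(Lu)^2 .$$

*Proof.* Put
$$\phi=\tau\psi,\qquad w=e^\phi u,\qquad N=\int e^{2\phi}(\tau^2u^2+|\nabla_hu|^2),\qquad R=\int e^{2\phi}(Lu)^2.$$
The notation $o(\cdot)$ refers to the limit $\tau^{-1}+\tau h\to0$ and is uniform in $u$. Only points near the support of $u$ matter, so we may modify $\psi$ to be smooth near $0$. Write $\psi''$ for its Hessian. The product rule gives
$$\partial_{\mathbf e}w=e^\phi\big((1+o(1))\,\partial_{\mathbf e}u+\tau(\nabla\psi\cdot\mathbf e+o(1))\,u\big).\tag{3.1}$$

The operators $L_\pm=e^{\pm\phi}Le^{\mp\phi}$ are adjoint to each other. With $Y=X+h\mathbf e+h\mathbf f$,
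$$R\ge\int w\,(L_-L_+-L_+L_-)w=\frac2{h^4}\int\sum_{\mathbf e,\mathbf f}\sinh\big(2\phi(X+h\mathbf e)-\phi(X)-\phi(Y)\big)\,w(X)w(Y).$$
After symmetrizing in $\mathbf e,\mathbf f$, the right side is $-2\int\sum k_{\mathbf{ef}}(X)\,w(X)w(Y)$, where
$$k_{\mathbf{ef}}=h^{-4}\sinh(h^2\partial_{\mathbf e}\partial_{\mathbf f}\phi)\,\cosh(h\partial_{\mathbf e}\phi-h\partial_{\mathbf f}\phi).$$
This kernel is invariant under $(X,\mathbf e,\mathbf f)\mapsto(Y,-\mathbf e,-\mathbf f)$. Hence
$$R\ge\int\sum k_{\mathbf{ef}}\,(w(Y)-w(X))^2-2\int w^2\sum k_{\mathbf{ef}}.\tag{3.2}$$

In the first term, use $h^2k_{\mathbf{ef}}=\tau\psi''(\mathbf e,\mathbf f)+o(\tau)$ and take $X+h\mathbf e$ as the summation variable. Since $\sum\mathbf e=0$, this term equals, up to $o(\tau)N$,
$$\tau\int\sum\psi''(\mathbf e,\mathbf f)\,(\partial_{\mathbf f}w-\partial_{-\mathbf e}w)^2=8\tau\int\psi''(Dw,Dw).$$
For the second term, Taylor expansion and $L^2\phi=O(\tau)$ give
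$$\sum k_{\mathbf{ef}}=L^2\phi+\frac{\tau^3}2\sum\psi''(\mathbf e,\mathbf f)\big(\nabla\psi\cdot(\mathbf e-\mathbf f)\big)^2+o(\tau^3)=-4\tau^3\psi''(\nabla\psi,\nabla\psi)+o(\tau^3).$$

Let $\gamma=7|X|^{-9}$. The Hessian has radial eigenvalue $8\gamma$ and tangential eigenvalue $-\gamma$. Put
$$P_0=\tau^2\int\gamma|\nabla\psi|^2w^2,\qquad P_1=\int\gamma e^{2\phi}|\nabla_hu|^2.$$
By (3.1), $\int\gamma|Dw|^2\le2P_0+2P_1+o(1)N$. So (3.2) yields
$$6P_0-2P_1\le R/(8\tau)+o(1)N.$$
Next multiply the identity $|\nabla_hu|^2=\frac12L(u^2)-uLu$ by $\gamma e^{2\phi}$ and sum. We have $L(\gamma e^{2\phi})=\tau^2e^{2\phi}(4\gamma|\nabla\psi|^2+o(1))$ and $\int e^{2\phi}|uLu|\le(N+R)/\tau$. Therefore
$$P_1\le2P_0+CR/\tau+o(1)N.$$
The last two inequalities give $N\le C(P_0+P_1)\le CR/\tau+o(1)N$. ∎

**Lemma 3.** *Let $W\subset\mathbb R^3$ be bounded, open and connected. Let $U\subset W$ be nonempty and open, let $V\subset W$ be compact, and let $m_0\ge0$. There is $C$ such that, whenever $|Lu|\le m_0|u|+|G|$ in $W$,*
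$$[u]_V\le e^{C\mu}\big([u]_U+\|G\|_W\big)+Ce^{-\mu}[u]_W\qquad\text{for }1\le\mu\le1/(Ch).\tag{3.3}$$

*Proof.* First consider concentric balls with $\mathcal B_{5r}\subset W$, and centre $\psi$ at their centre. (The proof of Lemma 2 does not require that point to be a node.) Take a cut-off equal to $1$ on $\mathcal B_{3r}\setminus\mathcal B_{r/2}$ and supported in $\mathcal B_{4r}\setminus\mathcal B_{r/4}$. Its commutator with $L$, applied to $u$, is bounded by $C(|u|+|\nabla_hu|)$. For small $h$ it is supported in $(\mathcal B_r\setminus\mathcal B_{r/5})\cup(\mathcal B_{5r}\setminus\mathcal B_{5r/2})$.

Apply Lemma 2 to the truncated function, absorbing the $m_0$ term for large $\tau$:
$$e^{\tau(2r)^{-7}}[u]_{\mathcal B_{2r}\setminus\mathcal B_r}\le Ce^{\tau(r/5)^{-7}}\big([u]_{\mathcal B_r}+\|G\|_W\big)+Ce^{\tau(5r/2)^{-7}}[u]_W.$$
Taking $\tau$ to be a large fixed multiple of $\mu$ gives (3.3) for the pair $(\mathcal B_r,\mathcal B_{2r})$.

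The estimate is transitive. Suppose it holds for $(U_1,U_2)$, and for $(U_2,U_3)$ with constant $C_2$. Using the first with $(C_2+1)\mu$ in place of $\mu$ gives it for $(U_1,U_3)$. A finite chain of balls leads from $U$ to a neighbourhood of any point of $W$, and finitely many such neighbourhoods cover $V$. ∎

Now write $X=(s,x)$ with $x\in\mathbb R^2$. Let $\partial_s$ be the forward difference quotient in $s$, and let $\chi$ be the cut-off of Step 6.

**Lemma 4.** *Let $v$ be defined on $h\mathbb Z\times\Omega_h$, with zero lateral boundary values. Assume $Lv=qv-G$ and $|q|\le m_0$ for $x\in\omega_\delta$. Put*
$$A=\max_{|s|\le1}\big(\|\nabla_hv(s)\|+\|\partial_sv(s)\|\big),\qquad b=\max_{|s|\le1}\big(|\partial_\nu v(s)|_{\Gamma_0}+\|G(s)\|\big),$$
*with the spatial norms of Section 1. There is $C_*=C_*(\Gamma_0,\delta,m_0)\geq 1$ such that*
$$\|\chi v(0)\|\le e^{C_*\mu}b+C_*e^{-\mu}A\qquad\text{for }1\le\mu\le1/(C_*h).$$

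*Proof.* Take a small ball $W$ centred on $\{0\}\times\Gamma_0$, and extend $v,q,G$ by zero for $x\notin\Omega$. In $W$ we have $Lv=qv-G+J$, where $J=-h^{-1}\partial_\nu v$ on $W\cap\{x_1=1\}$ and $J=0$ elsewhere.

Solve $w-Lw=J$ in $\ell^2(h\mathbb Z^3)$. The one-dimensional discrete trace inequality in $x_1$ gives
$$[w]_{\mathbb R^3}^2=\int Jw\le Cb\,[w]_{\mathbb R^3},$$
so $[w]_{\mathbb R^3}\le Cb$. The function $u=v+w$ equals $w$ for $x_1\ge1$, and satisfies $Lu=qu-G+(1-q)w$ in $W$. Apply Lemma 3 with $U=W\cap\{x_1>1\}$. For a fixed closed ball $V_1\subset W\cap\{x_1<1\}$ we obtain
$$[v]_{V_1}\le e^{C\mu}b+Ce^{-\mu}A.\tag{3.4}$$

Now extend instead $v,G$ oddly and $q$ evenly across the lines $x_k\in\mathbb Z$, with value zero on those lines. Then $Lv=qv-G$ holds in the connected open set
$$(-\tfrac12,\tfrac12)\times\{x\in\mathbb R^2:\operatorname{dist}(x,\Gamma_+)<\delta\}.$$
On the reflection lines both sides of the equation vanish. Lemma 3, with the same transitivity argument, carries (3.4) from $V_1$ to $[-\frac14,\frac14]\times\overline{\omega_{\delta/2}}$. The trace inequality in $s$ finishes the proof. ∎

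## 4. Proof of Theorem 2

As in [B, BEO], we use Robbiano's reduction to an elliptic equation [R]. Our kernel is a frequency cut-off smoothed by a Gaussian. Laurent and Léautaud [LL] used such cut-offs to reach the exponent $1$ in continuous unique continuation.

**A priori bound.** By (1.1) and (1.4), $\|\nabla_hg\|+\|F\|_{W^{1,1}(0,T;L^2)}\le C$. The function $z'$ solves the wave equation with source $F'$ and initial data $(g,F(0))$. The energy estimate and (2.1) give
$$\|z''(t)\|+\|\nabla_hz'(t)\|+\|\Delta_hz(t)\|\le C.\tag{4.1}$$
This uses only (1.1) and (1.4).

It suffices to treat $T=T_0:=6+\sqrt{18(C_*+1)}$. Extend $z$ oddly in time. Let $Z=\eta z$, where $\eta\in C_c^\infty(-T,T)$ equals $1$ for $|t|\le T-1$. Then $Z$ is bounded in $H^2(\mathbb R;L^2(\Omega_h))$. Since $F=0$ on $\omega_\delta$,
$$Z''-\Delta_hZ+qZ=H:=2\eta'z'+\eta''z\qquad\text{on }\omega_\delta,$$
and $H=0$ for $|t|<T-1$.

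**Smoothing in time.** For $\lambda\ge1$ define the entire function
$$k_\lambda(\zeta)=\frac{\sin\lambda\zeta}{\pi\zeta}\,e^{-\lambda\zeta^2/2}.$$
It satisfies
$$|k_\lambda(\zeta)|\le e^{8\lambda-\lambda(\operatorname{Re}\zeta)^2/2}\qquad\text{for }|\operatorname{Im}\zeta|\le3.\tag{4.2}$$
Its Fourier transform is $\hat k_\lambda(\beta)=\mathbb P(|\beta+\sqrt\lambda\,\mathcal N|\le\lambda)$, with $\mathcal N$ a standard normal variable. Therefore
$$0\le1-\hat k_\lambda(\beta)\le\mathbf 1_{|\beta|>\lambda/2}+\mathbb P\big(|\mathcal N|>\sqrt\lambda/2\big)\le\frac{4\beta^2+48}{\lambda^2}.$$
By Plancherel's theorem,
$$\|Z-k_\lambda*Z\|_{L^2(\mathbb R;L^2(\Omega_h))}\le C\lambda^{-2}.\tag{4.3}$$

**Adding a lattice variable.** For an entire function $\Phi$ and $n\in\mathbb Z$, set
$$\mathcal E\Phi(t,nh)=\sum_{j\ge0}\binom{n+j}{2j}(-h^2)^j\,\Phi^{(2j)}(t),\qquad \binom{n+j}{2j}=\frac1{(2j)!}\prod_{i=0}^{j-1}\Big((n+\tfrac12)^2-(i+\tfrac12)^2\Big).$$
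The sum is finite, and $\mathcal E\Phi(t,0)=\mathcal E\Phi(t,-h)=\Phi(t)$. By Pascal's rule, the second difference quotient in $s=nh$ satisfies $\Delta_s\mathcal E\Phi=-\mathcal E(\Phi'')$.

The binomial coefficients lie between $0$ and $(n+\frac12)^{2j}/(2j)!$. So Cauchy's inequalities give
$$|\mathcal E\Phi(t,s)|\le2\sup_{|\zeta-t|\le3}|\Phi(\zeta)|\qquad(|s|\le1).\tag{4.4}$$
This also holds for vector-valued $\Phi$ and any seminorm.

Fix $t\in[0,2]$, and put $v=\mathcal E(k_\lambda*Z)(t,\cdot)$ and $G=\mathcal E(k_\lambda*H)(t,\cdot)$. Then $Lv=qv-G$ for $x\in\omega_\delta$. By (4.1), (4.2) and (4.4), the quantities in Lemma 4 satisfy
$$A\le Ce^{8\lambda},\qquad b\le Ce^{8\lambda}\big(\varepsilon+e^{-\lambda(T-6)^2/2}\big).$$
Here $\partial_sv$ is bounded by summing $\Delta_sv$, starting from $\partial_sv(-h)=0$.

**Conclusion.** Apply Lemma 4 with $\mu=9\lambda$, and put $C_1=9C_*+8$. Since $(T-6)^2/2=C_1+1$,
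$$\|\chi\,(k_\lambda*Z)(t)\|\le Ce^{C_1\lambda}\varepsilon+Ce^{-\lambda}\qquad\text{for }1\le\lambda\le1/(9C_*h).$$
By (4.1), $\|\nabla_h(\chi z)\|^2\le\|\chi z\|\,\|\Delta_h(\chi z)\|\le C\|\chi z\|$. Now use (2.9) on the time interval $(0,2)$, together with (4.1) and (4.3):
$$\|g\|^2\le C\big(\lambda^{-2}+e^{C_1\lambda}\varepsilon+h^2\big).$$
Let $\ell=\log(2+1/\varepsilon)$, and choose $\lambda=\min\{\ell/(2C_1),\,1/(9C_*h)\}$.

If $\lambda<1$, then $h+1/\ell$ is bounded below, and the theorem follows from $\|q^a-q^b\|\le2m$. Otherwise $\varepsilon\le2e^{-\ell}$, so $e^{C_1\lambda}\varepsilon\le2e^{-\ell/2}\le C\ell^{-2}$. Hence $\|g\|\le C(h+1/\ell)$. ∎

## 5. Proof of Theorem 3

The choice of discrete data follows [BEO]. We check consistency using sine interpolation.

**The data.** Let $\tilde q\in H^1\cap L^\infty$ be the harmonic extension of $q|_{\partial\Omega}$, and let $\tilde y=y[\tilde q]$. The difference $u=y[q]-\tilde y$ solves
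$$u''-\Delta u+\tilde qu=(\tilde q-q)\,y[q]$$
with zero data, and $(\tilde q-q)y^0\in H^1_0$. The energy estimate for $u''$ and $H^2$ regularity for the Laplacian on the square give $u\in\mathcal Y$. Hence $\tilde y\in\mathcal Y$.

Extend $\tilde y$ to $x\in\mathbb R^2$ by a Sobolev extension operator. Put $\tilde y_h=r_h\tilde y$ on the closed grid, and $\tilde q_h=r_h\tilde q$. Define the discrete data to be those for which $y_h[\tilde q_h]=\tilde y_h$.

**Uniform bounds.** Let $q_h=r_hq$. Averaging preserves sup bounds. It also maps $H^1$ boundedly into $H^1_h$, with either cell or segment averages at the boundary, by the Poincaré and trace inequalities on cells. So $(q_h)$ is admissible, and $I_h\tilde y_h$ is bounded in $H^2(0,T;H^1)\cap H^1(0,T;L^\infty)$.

The function $y^0\in H^2$ is continuous and has constant sign, so $|r_hy^0|\ge\alpha_0$ on $\Omega_h$. Also, $q$ and $\tilde q$ have the same trace. Thus the pair $(q^a,q^b)=(\tilde q_h,q_h)$ satisfies (1.1) and (1.4) uniformly. By (4.1), the function $u_h=y_h[q_h]-\tilde y_h$ satisfies
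$$\|u_h'''\|+\|\nabla_hu_h''\|+\|\Delta_hu_h'\|\le C.$$

Interpolate $u_h$ by a combination $U_h$ of the modes $\sin(\pi n_1x_1)\sin(\pi n_2x_2)$, $1\le n_k<1/h$. These modes are orthogonal, with equal norms, on the grid and on $\Omega$. Their eigenvalues for $-\Delta_h$ lie between $4|n|^2$ and $\pi^2|n|^2$. Hence $U_h$ and $U_h'$ are bounded in $H^2((0,T)\times\Omega)$.

In particular $u_h$ is bounded in $H^1(0,T;L^\infty)$. So $y_h[q_h]$ satisfies the trajectory bounds in (1.1) and (1.4) uniformly. The second limit in (1.5) follows because $\nabla I_hy_h[q_h]''$ is bounded in $L^2$.

**Convergence of the flux.** Along a subsequence, $(U_h,U_h')$ converges weakly in $H^2$, and hence uniformly, to some $(U,U')$. Test
$$u_h''-\Delta_hu_h+q_hu_h=(\tilde q_h-q_h)\tilde y_h$$
against a fixed sine mode, and use that $I_h^0r_h\to\mathrm{Id}$ strongly on $L^2$. This gives $U''-\Delta U+qU=(\tilde q-q)\tilde y$ with zero data. The function $u$ solves the same problem, so $U=u$ and the whole sequence converges. By compactness of the trace, $\partial_\nu U_h\to\partial_\nu u$ in $H^1(0,T;L^2(\partial\Omega))$.

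If $w_h$ denotes either the nodal values or the cell averages of $w\in H^2$, then
$$\|\partial_\nu(I_hw_h-w)\|_{L^2(\partial\Omega)}\le Ch^{1/2}\|w\|_{H^2}.$$
This is the Bramble–Hilbert lemma on a patch around each boundary cell, since both procedures reproduce affine functions. Apply it to $U_h$, to $\tilde y$, and to their first time derivatives. This gives the first limit in (1.5).

**Convergence of the potentials.** Let $(p_h)$ be any admissible sequence satisfying (1.5), and take $(q^a,q^b)=(q_h,p_h)$. Grid norms are uniformly equivalent to the corresponding norms of the interpolants. So the observation and penalization terms tend to zero, after shrinking $\Gamma_0$ in the second setting. Theorem 1 or Theorem 2 gives $\|p_h-q_h\|\to0$. Since $I_h^0q_h\to q$, we conclude that $I_h^0p_h\to q$ in $L^2(\Omega)$. ∎

## References

- **[B]** M. Bellassoued, Global logarithmic stability in inverse hyperbolic problem by arbitrary boundary observation, *Inverse Problems* 20 (2004), 1033–1052.
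- **[BE]** L. Baudouin, S. Ervedoza, Convergence of an inverse problem for a 1-D discrete wave equation, *SIAM J. Control Optim.* 51 (2013), 556–598.
- **[BEO]** L. Baudouin, S. Ervedoza, A. Osses, Stability of an inverse problem for the discrete wave equation and convergence results, *J. Math. Pures Appl.* 103 (2015), 1475–1522; arXiv:1310.5092.
- **[BHL]** F. Boyer, F. Hubert, J. Le Rousseau, Discrete Carleman estimates for elliptic operators in arbitrary dimension and applications, *SIAM J. Control Optim.* 48 (2010), 5357–5397.
- **[BK]** A. L. Bukhgeim, M. V. Klibanov, Uniqueness in the large of a class of multidimensional inverse problems, *Dokl. Akad. Nauk SSSR* 260 (1981), 269–272.
- **[FRRS]** A. Fernández-Bertolin, L. Roncal, A. Rüland, D. Stan, Discrete Carleman estimates and three balls inequalities, arXiv:2003.00491.
- **[HIY]** X. Huang, O. Yu. Imanuvilov, M. Yamamoto, Stability for inverse source problems by Carleman estimates, arXiv:1912.10484.
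- **[IY]** O. Yu. Imanuvilov, M. Yamamoto, Global Lipschitz stability in an inverse hyperbolic problem by interior observations, *Inverse Problems* 17 (2001), 717–728.
- **[IZ]** J. A. Infante, E. Zuazua, Boundary observability for the space semi-discretizations of the 1-D wave equation, *Math. Model. Numer. Anal.* 33 (1999), 407–438.
- **[L]** J.-L. Lions, *Contrôlabilité exacte, perturbations et stabilisation de systèmes distribués*, Tome 1, Masson, 1988.
- **[LL]** C. Laurent, M. Léautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, arXiv:1506.04254.
- **[LW]** Q. Lü, Y. Wang, A transfer principle for elliptic Carleman estimates: application to discrete Calderón stability, arXiv:2610.39750.
- **[R]** L. Robbiano, Fonction de coût et contrôle des solutions des équations hyperboliques, *Asymptotic Anal.* 10 (1995), 95–115.
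- **[Z]** E. Zuazua, Boundary observability for the finite-difference space semi-discretizations of the 2-D wave equation in the square, *J. Math. Pures Appl.* 78 (1999), 523–563.
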